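\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Global generation of strict transforms on blown-up projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof, without cohomology, of the Dumitrescu--Postinghel criterion for the global generation of strict transforms on blow-ups of $\PP^n$ along general points and the linear cycles they span. As originally stated, the criterion has counterexamples. We correct its numerical bound for cones and determine all the exceptions that remain.
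\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the base locus of linear systems of hypersurfaces of $\PP^n$ with assigned general multiple points.

Let $D=dH-\sum_{i=1}^sm_iE_i$ be a divisor on the blow-up of $\PP^n$ at $s$ general points, and set $e=\sum m_i-nd$. Some of the linear cycles spanned by the points lie in the base locus of $|D|$ for numerical reasons. Blowing up those of dimension at most $r$ gives a strict transform $D_{(r)}$. Dumitrescu and Postinghel \cite[Theorem 2.1]{DP2} state that, if $e$ is at most an explicit integer $b_0$, then $D_{(r)}$ is globally generated exactly when no such cycle is left. They apply this to log resolutions, to abundance and to the F-conjecture. Their argument rests on the vanishing theorems of \cite{BDP,DP0} and on the case $r=0$, treated in \cite{DP1}. Earlier results on base loci include \cite{Ha} for surfaces and \cite{DL} for at most eight points of $\PP^3$.

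The statement cannot be proved as it stands. For instance, it applies to the quadrics through seven points of $\PP^3$, which have an eighth base point. Two corrections are needed, both only when $e>0$. The bound must take into account the points of multiplicity $d$, as the vanishing theorems do, and a short list of divisors must be excluded. Theorem \ref{main} is the corrected statement, and Section \ref{sec:exc} shows that both corrections are necessary. If all $m_i<d$, the theorem contains the whole original statement apart from its counterexamples.

The proof constructs sections. The value of a form at a point of the blow-up is one of its partial derivatives (Lemma \ref{dictionary}). For $e\le0$, a single application of the matroid partition theorem gives a product of linear forms for which this derivative is non-zero. This already settles the original statement for $s\le n+3$. For $e>0$ we split off one hyperplane at a time until we reach cubics, and we handle simple points by the general position theorem.

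Several ingredients have precedents. Products of hyperplanes are used for fat points in \cite{CTV}. Nagel and Trok \cite[Section 4]{NT} obtain them by matroid partition, and the case $I=\emptyset$ of Proposition \ref{small} is their argument. Expressing multiplicities by derivatives is the apolarity of \cite{EI}. The divisor $D^I$ in Lemma \ref{dictionary} appears in the proof of \cite[Lemma 2.4]{DP2}. Lemma \ref{simple} is a standard use of the trisecant lemma, see e.g.\ \cite{Me}. Lemma \ref{cubics} follows the Horace method \cite{Hi}, also used in \cite{BDP}, and its dimension count is a case of \cite{AH}. Apart from basic algebraic geometry, the only results used without proof are Theorems \ref{EF} and \ref{GP}.

Section \ref{sec:not} fixes the notation and describes the points of the blow-up. Section \ref{sec:gg} states the theorem and proves it for $e\le0$. Section \ref{sec:pos} treats $e>0$, and Section \ref{sec:exc} the exceptions. References to \cite{DP2} follow the arXiv version.

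\section{Notation and preliminary results}\label{sec:not}

We work over an algebraically closed field $K$ of characteristic zero. We write $\PP^n=\PP(V)$ and represent the points by vectors $p_1,\dots,p_s\in V$. They are general unless otherwise stated.

\begin{notation}
We abbreviate $D=dH-\sum m_iE_i$ to $(d;m_1,\dots,m_s)$, with exponents for repetitions. The space $H^0(D)$ consists of the forms of degree $d\ge1$ with multiplicity at least $m_i$ at each $p_i$. The number of indices with $m_i=d$ is $s(d)$. For $I\subseteq\{1,\dots,s\}$, let $V_I$ be the span of the $p_i$, $i\in I$, and let $L_I=\PP(V_I)$. Set
\[
a_i=d-m_i,\quad a(I)=\sum_{i\in I}a_i,\quad k_I=\max\{0,d-a(I)\},\quad e=e(D)=\sum_{i=1}^s m_i-nd.
\]
The variety $X_{s,(r)}$ is obtained from $\PP^n$ by blowing up, in order of increasing dimension, the strict transforms of the $L_I$ with $k_I>0$ and $1\le|I|\le r+1$. We call these $L_I$ the \emph{centres}. We put $D_{(r)}=dH-\sum k_IE_I$, where $E_I$ is the divisor over the centre $L_I$. If $L_I$ is a hyperplane, $E_I$ is its strict transform. For $r=n-1$ we write $\tilde X$ and $\tilde D$.
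\end{notation}

In the rest of this section $0\le m_i\le d$. We shall use the following condition:
\begin{equation}\label{star}
a(U)<2d\ \Rightarrow\ (p_i)_{i\in U}\text{ is independent},\qquad a(U)<d\ \Rightarrow\ |U|\le n.
\end{equation}
For points in linearly general position it holds if $e\le0$, since then $a(U)\ge(|U|-n)d$. It also holds if
\begin{equation}\label{H}
m_i\ge1\ \text{ for all }i\qquad\text{and}\qquad\sum_{i=1}^s(m_i-1)\le n(d-1)-3.
\end{equation}
Indeed the last inequality, which is equivalent to $e\le s-n-3$, can be rewritten for any $U$ as
\begin{equation}\label{K}
a(U)\ge(|U|-n)(d-1)+3+\sum_{i\notin U}(m_i-1).
\end{equation}

\subsection{Evaluating forms on the blow-up}

Let $\partial_i$ be the derivative in the direction $p_i$. A form $F$ of degree $d$ lies in $H^0(D)$ if and only if $\partial_i^{a_i+1}F=0$ for all $i$. For such an $F$ and for $a(I)\le d$, put
\[
F_I=\Bigl(\prod_{i\in I}\frac{\partial_i^{a_i}}{a_i!}\Bigr)F .
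\]
This is a form of degree $k_I$ on $V/V_I$. If $D=D'+D''$, $F'\in H^0(D')$ and $F''\in H^0(D'')$, the Leibniz rule gives
\begin{equation}\label{mult}
(F'F'')_I=F'_I\,F''_I,
\end{equation}
where each factor is computed with the numbers $a_i$ of its own divisor.

\begin{definition}
A pair $(I,y)$ with $y\in V$ is \emph{admissible} for $D$ if $a(I)\le d$ and
\[
a(T)\ge d\quad\text{for every }T\supseteq I\text{ with }y\in V_T.
\]
We call $D$ \emph{free} if for every admissible pair there is $F\in H^0(D)$ with $F_I(y)\neq0$.
\end{definition}

\begin{remark}\label{cones}
If $m_i=d$, the forms in $H^0(D)$ are forms on $V/Kp_i$. We say that $D$ is a \emph{cone} over the divisor obtained by projecting from one or more such points. Projection from $p_i$ preserves $H^0$, $e$, $s-n$ and \eqref{H}. It also preserves freeness, because $(I,y)$ is admissible if and only if $(I\setminus\{i\},y\bmod p_i)$ is.
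\end{remark}

\begin{lemma}\label{dictionary}
Assume \eqref{star}. Then $\tilde X$ is smooth and $H^0(\tilde D)=H^0(D)$. Up to non-zero scalars, the evaluations at the points of $\tilde X$ are exactly the maps $F\mapsto F_I(y)$ with $(I,y)$ admissible and $a(I)<d$.

Moreover, $\tilde D$ is globally generated if and only if $D$ is free. In particular, freeness may be tested on the pairs with $a(I)<d$.
\end{lemma}

\begin{proof}
Let $a(I)\le d$. Complete $(p_i)_{i\in I}$ to a basis, with coordinates $x_i$ for $i\in I$ and $w$ on $V/V_I$. A form $F\in H^0(D)$ has degree at most $a_i$ in $x_i$, so
\begin{equation}\label{leading}
F=F_I(w)\prod_{i\in I}x_i^{a_i}+(\text{terms of degree}>k_I\text{ in }w).
\end{equation}
Thus $F$ vanishes to order at least $k_I$ along $L_I$, and $H^0(\tilde D)=H^0(D)$.

We describe the fibre of $\tilde X$ over $x\in\PP^n$ by induction on $n$. If $x$ lies on no centre, we get the pair $(\emptyset,x)$. By \eqref{star}, any two centres satisfy $L_I\cap L_{I'}=L_{I\cap I'}$. So in the remaining case there is a smallest centre $L_I$ through $x$, and $x_i\neq0$ for $i\in I$.

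Near $x$, the centres are the products of $L_I$ with the spaces $V_T/V_I$, for $T\supseteq I$ and $k_T>0$. The blow-up of $L_I$ is locally the product of $L_I$ with the tautological line bundle over $\PP(V/V_I)$. In it, the remaining centres are the inverse images of the $\PP(V_T/V_I)$. The latter are the centres, with the same $k_T$, of the divisor $D^I$ on $\PP(V/V_I)$ that has degree $k_I$ and the same numbers $a_j$. Here we discard the $j$ with $a_j\ge k_I$. The divisor $D^I$ again satisfies \eqref{star}.

Hence $\tilde X$ is smooth along the fibre over $x$, and this fibre is the blow-up attached to $D^I$. By \eqref{leading}, $F$ restricts to it as a fixed non-zero multiple of $F_I\in H^0(D^I)$. Since $(F_I)_{I'}=F_{I\cup I'}$, the description of the evaluations follows by induction.

It remains to consider the pairs with $a(I)=d$. By \eqref{leading}, $F_I$ is then the constant $F(v)$, where $v=\sum_{i\in I}p_i$. If $a(T)<d$, then $I\not\subseteq T$ and $(p_i)_{i\in I\cup T}$ is independent, so $v\notin V_T$. Thus $(\emptyset,v)$ is admissible, and these pairs impose nothing new.
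\end{proof}

\subsection{Two classical theorems}

\begin{theorem}[{\cite[Theorem 1c]{EF}}]\label{EF}
Consider matroids with rank functions $\rho_1,\dots,\rho_d$ on a finite set $\Omega$. If $|A|\le\sum_\nu\rho_\nu(A)$ for all $A\subseteq\Omega$, then $\Omega$ is a disjoint union of $d$ sets, the $\nu$th of which is independent in the $\nu$th matroid.
\end{theorem}

\begin{theorem}[General position, {\cite[Chapter III, \S1]{ACGH}}]\label{GP}
Let $Y\subset\PP^N$ be an irreducible non-degenerate variety of dimension $n$. A general linear space of dimension $N-n$ meets $Y$ transversally in $\deg Y\ge N-n+1$ points, any $N-n+1$ of which are linearly independent.
\end{theorem}

The reference treats curves, and the general case follows by Bertini's theorem. Since $Y^{N-n+1}$ is irreducible, it follows that $N-n+1$ general points of $Y$ span such a general linear space.

\section{Globally generated divisors on $X_{s,(r)}$}\label{sec:gg}

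We call $D$ \emph{exceptional} if it is one of the following divisors, or a cone over one of them:
\begin{equation}\label{list}
(2;1^7)\text{ on }\PP^3,\qquad \bigl(d;(d-1)^3,1^5\bigr)\text{ on }\PP^3\ \ (d\ge2),\qquad (2;1^{11})\text{ on }\PP^4.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$, let $d,m_1,\dots,m_s$ be positive integers, and let the points be general. Assume that $s\le n+1$, or that $e\le0$, or that
\begin{equation}\label{bound}
e\le\min\{n-s(d),\,s-n-2\}-1.
\end{equation}
Let $0\le r\le n-1$. If $D$ is not exceptional, then $D_{(r)}$ is globally generated if and only if
\begin{equation}\label{criterion}
m_i\le d\ \text{ for all }i,\qquad \sum_{i\in I}m_i\le(r+1)d\ \text{ whenever }|I|=r+2.
\end{equation}
If $D$ is exceptional, then $D_{(r)}$ is not globally generated.
\end{theorem}

\begin{remark}\label{compare}
The hypothesis in \cite[Theorem 2.1]{DP2} is that $s\le n+1$ or $e\le b_0$. There $b_0=-1$ for $s=n+2$, and $b_0=\min\{n,s-n-2\}-1$ for $s\ge n+3$, with $n-1$ in place of $n$ for the divisors $(d;d-1,1^{s-1})$. The multiplicities are positive there too \cite[Notation 1.3]{DP2}. The term $n-s(d)$ of \eqref{bound} is the one in the vanishing theorem \cite[Theorem 1.9]{DP2}.

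The corrections do not affect the divisors with $s\ge n+3$ in the application to abundance \cite[Theorem 3.3]{DP2}, which have $3\le m_i<d$. The application to the F-conjecture \cite[Section 4]{DP2} uses $s=n+2$ and $e\le0$, and is also covered.
\end{remark}

For $e\le0$ everything follows from the next result.

\begin{proposition}\label{small}
If the points are in linearly general position, $0\le m_i\le d$ and $e\le0$, then $D$ is free.
\end{proposition}

\begin{proof}
Let $(I,y)$ be admissible, and put $k=k_I$ and $c=\dim V/V_I=n+1-|I|$. Note that $y\notin V_I$ if $k>0$. Let $\Omega$ consist of $m_j$ copies of $p_j$ for each $j\notin I$. We take $d$ matroids on $\Omega$: $a(I)$ copies of linear independence modulo $V_I$, and $k$ copies of linear independence modulo $V_I+Ky$.

Let $A\subseteq\Omega$, and let $B$ be the set of indices that occur in $A$. Then $|A|\le\sum_{j\in B}m_j=d|B|-a(B)$. The sum of the $d$ ranks of $A$ is
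\[
\begin{cases}
dc-k=nd-\sum_{i\in I}m_i&\text{if }|B|\ge c,\\
d|B|&\text{if }|B|<c\text{ and }y\notin V_{I\cup B},\\
d|B|-k&\text{if }|B|<c\text{ and }y\in V_{I\cup B}.
\end{cases}
\]
This is at least $|A|$. In the first case the reason is that $e\le0$, and in the third that $a(B)\ge k$ by admissibility. So Theorem \ref{EF} splits $\Omega$ into $d$ independent parts.

Assign $a_i$ parts of the first kind to each $i\in I$. For each of them choose a linear form that vanishes on the part and on $V_{I\setminus\{i\}}$, but not at $p_i$. For each part of the second kind choose a linear form that vanishes on the part and on $V_I$, but not at $y$. Every $p_j$ is a zero of at least $m_j$ of these $d$ forms, so their product $F$ lies in $H^0(D)$. By \eqref{mult}, $F_I(y)$ is the product of the non-zero values just prescribed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity of \eqref{criterion} and case $e\le0$]
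The sections of $D_{(r)}$ are forms in $H^0(D)$. If some $m_i>d$, the only one is zero. If all $m_i\le d$ and $k_I>0$ with $|I|=r+2$, they all vanish on $L_I$ by \eqref{leading}, and the blow-up is an isomorphism over a general point of $L_I$. So \eqref{criterion} is necessary.

Conversely, \eqref{criterion} gives $k_I=0$ for $|I|\ge r+2$, so that $D_{(r)}=\tilde D$. If $s\le n+1$, it also gives $e\le0$. For $e\le0$ we conclude by Proposition \ref{small} and Lemma \ref{dictionary}.
\end{proof}

\section{Divisors with $e>0$}\label{sec:pos}

We write $D[t]$ for the divisor obtained from $D$ by imposing $t$ further general simple points. This does not affect \eqref{H}. Freeness is a constructible condition on the points, so general points may be chosen one after the other. We call $D$ \emph{birational} if $|D|$ maps $\PP^n$ birationally onto its image.

The main step concerns divisors without simple points. For these the bound $e\le n-1$ is not needed.

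\begin{proposition}\label{core}
Let $n\ge3$, $d\ge3$ and $2\le m_i\le d-1$, with $s=0$ allowed. Assume \eqref{H}. Then:
\begin{enumerate}
\item $D$ is free and birational;
\item $h^0(D)\ge2n+2$;
\item $h^0(D)+e(D)\ge2n$, unless $n=3$ and $D=(d;(d-1)^3)$.
\end{enumerate}
\end{proposition}

\subsection{Simple points and cubics}

\begin{lemma}\label{simple}
Let $G$ satisfy \eqref{H}, with $d\ge2$ and all $m_i<d$.
\begin{enumerate}
\item If $G$ is free and birational, then $G[t]$ is free for $t\le h^0(G)-n-1$.
\item If $G[1]$ is free, then $G$ is free and birational.
\end{enumerate}
\end{lemma}

\begin{proof}
The only new centres of $G[t]$ are the $t$ new points. So $G[t]$ is free if and only if the base scheme of the sections of $\tilde G$ through these points consists of the $t$ reduced points.

For (1), apply Theorem \ref{GP} to the image $Y\subset\PP^N$ of $\tilde G$. The span of $t\le N-n$ general points of $Y$ meets $Y$ exactly in these reduced points, and $\tilde X\to Y$ is an isomorphism over a neighbourhood of them.

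For (2), the base locus of $\tilde G$ is contained in a general point, so it is empty. The fibre through a general point of the resulting morphism is that reduced point.
\end{proof}

\begin{lemma}\label{cubics}
Let $n\ge3$, $s\le2n-3$ and $G=(3;2^s)$. Then $G[1]$ is free, and
\[
h^0(G)=\tbinom{n+3}{3}-(n+1)s\ge2n+2.
\]
\end{lemma}

\begin{proof}
For $s=2n-3$ the inequality reduces to $(n-3)(n-4)\ge0$, and it follows for smaller $s$. If $s\le n+1$, the formula is a count of monomials, and Proposition \ref{small} applies to $G[1]$. So let $s\ge n+2$, which forces $n\ge5$. We argue by induction on $n$.

Put $D=G[1]$. Keep $p_1,p_2$ general, and move all the other points to general points of a hyperplane $\Lambda=\{\ell=0\}$. Any five of the points remain independent, so \eqref{star} holds. Rescale so that $p_0=p_1+p_2\in\Lambda$. Our cubics contain the line $L_{\{1,2\}}$, so there is an exact sequence
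\[
0\to H^0(R)\xrightarrow{\ \cdot\ell\ }H^0(D)\to H^0(D_\Lambda).
\]
Here $R=(2;2,2,1^{s-2},0)$, and $D_\Lambda=(3;2^{s-2},1,1)$ is a divisor on $\Lambda$ with the additional simple point $p_0$.

The divisor $D_\Lambda$ is free by induction and Lemma \ref{simple}. The divisor $R$ is a cone over quadrics through $s-2\le2n-5$ general points of $\PP^{n-2}$, so it is free by Proposition \ref{small}. Moreover
\[
h^0(R)+h^0(D_\Lambda)=\tbinom n2-(s-2)+\tbinom{n+2}3-n(s-2)-2=\tbinom{n+3}3-(n+1)s-1.
\]
This is the least possible value of $h^0(D)$. Hence the restriction to $\Lambda$ is surjective, and the formula for $h^0(G)$ holds for general points.

Consider the configurations that satisfy \eqref{star} and have this value of $h^0(D)$. Over them the varieties $\tilde X$ form a projective family and the spaces $H^0(D)$ form a vector bundle, so freeness is an open condition. It is therefore enough to treat an admissible pair $(I,y)$ with $a(I)\le2$ for our special configuration.

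Case (1): $I=\{1,2\}$. Subtracting a multiple of $p_1$, we may assume $\ell(y)=0$. Since $\partial_0^2F=2\partial_1\partial_2F$, we have $F_I(y)=(F|_\Lambda)_{\{0\}}(y)$. The pair $(\{0\},y)$ is admissible for $D_\Lambda$, so this value is non-zero for some $F$.

Case (2): $I\subseteq T$ and $y\in V_T$, where $T=\{1,2,j\}$ and $p_j$ is a third double point. On $V_T$ we have $F=\gamma x_1x_2x_j$ with $\gamma=F_{\{1,2\}}(p_j)$. By Case (1) we can choose $\gamma\neq0$. Then $F_I(y)=\gamma\prod_{i\in T\setminus I}x_i(y)$, which is non-zero by admissibility.

Case (3): $I\cap\{1,2\}=\emptyset$ and $\ell(y)=0$. Then $(I,y)$ is admissible for $D_\Lambda$, and we lift a form from $\Lambda$.

Case (4): none of the above. Then $\ell_I(y)\neq0$, since we are not in Case (1) or (3). The pair is admissible for $R$, since we are not in Case (2). By \eqref{mult} we can take $F\in\ell\cdot H^0(R)$.
\end{proof}

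\subsection{Splitting off a hyperplane}

Let $D$ be as in Proposition \ref{core}, with $d\ge4$. For a set $J$ of $n$ indices, let $\ell_J$ be an equation of the hyperplane $L_J$, and put
\[
D_J=D-\Bigl(H-\sum_{j\in J}E_j\Bigr),\quad z=\#\{i\notin J:m_i=d-1\},\quad u=\#\{j\in J:m_j=2\}.
\]
The divisor $D_J$ has degree $d-1$ and satisfies \eqref{H}. Its function $a$ is
\[
a^J(T)=a(T)-|T\setminus J|.
\]
It has $z$ points of multiplicity $d-1$ and $u$ simple points.

\begin{lemma}\label{peel}
Assume $s\ge n+4$, and let $(I,y)$ be admissible for $D$ with $a(I)<d$. There is a set $J$ such that $(\ell_J)_I(y)\neq0$, the pair $(I,y)$ is admissible for $D_J$, and
\[
n-z\ge3,\qquad u\le n-z+1.
\]
\end{lemma}

\begin{proof}
Let $\TT$ be the family of minimal sets $T\supseteq I$ with $y\in V_T$. The pair is admissible for $D_J$ as soon as
\begin{equation}\label{goal}
a^J(T)\ge d-1\quad\text{for all }T\in\TT.
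\end{equation}
Distinct $T,T'\in\TT$ have $|T\cup T'|\ge n+2$, since otherwise $y\in V_{T\cap T'}$. So \eqref{K} for $D_J$ gives, for every $J$,
\begin{equation}\label{two}
a^J(T\cup T')\ge2d-1.
\end{equation}

Step (1). We find $J\supseteq I$ satisfying \eqref{goal}, and a set $T_0$, such that
\begin{equation}\label{greedy}
a^J(T_0)\le d-1,\qquad a_j\le a_i\ \text{ for all }j\in J\setminus T_0,\ i\notin J.
\end{equation}
Complete $I$ to a set $J$ by adding indices with the smallest $a_j$. If \eqref{goal} holds, take $T_0=I$. Otherwise choose $T_0\in\TT$ with $a^J(T_0)<d-1$. Then $|T_0|\le n$ by \eqref{K}, and $T_0\not\subseteq J$ because $a(T_0)\ge d$. Exchange an index of $J\setminus T_0$ with the largest $a_j$ for an index of $T_0\setminus J$. This raises $a^J(T_0)$ by one and preserves \eqref{greedy}. Repeat until $a^J(T_0)=d-1$. Then \eqref{goal} follows from \eqref{two}.

Suppose that $z\ge1$ for this $J$. By \eqref{greedy}, $a_j=1$ on $J\setminus T_0$ and $a(J\cap T_0)\le d-1<2(d-2)$. So $u\le1$, and \eqref{K} gives
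\[
n+d-1\ge a(J)\ge3+(s-n)+z(d-3)\ge7+z(d-3).
\]
Hence $n\ge5+(z-1)(d-3)\ge z+4$. We have shown that
\begin{equation}\label{dich}
\text{either }z=0,\quad\text{or }n-z\ge4\text{ and }u\le1.
\end{equation}

Step (2). If $y\notin V_J$, then $(\ell_J)_I(y)=\ell_J(y)\neq0$ and we are done. Otherwise $J$ contains some $T_1\in\TT$. By \eqref{two}, at most one $T_2\in\TT$ has $a^J(T_2)=d-1$. Put $T_2=\emptyset$ if there is none. Then $a(T_1\setminus T_2)\ge d$, by \eqref{two} or by admissibility. Choose $j\in T_1\setminus T_2$ with the largest $a_j$, and exchange it for any index outside $J$. This preserves \eqref{goal}, because $j\notin T_2$.

For the new $J$ we have $\ell_J(p_j)\neq0$. If $j\in I$, then $(\ell_J)_I=\ell_J(p_j)$. If $j\notin I$, then $(\ell_J)_I(y)=y_j\ell_J(p_j)$, where $y=\sum_{i\in T_1}y_ip_i$ and $y_j\neq0$ by the minimality of $T_1$. In both cases $(\ell_J)_I(y)\neq0$.

The exchange raises each of $z$ and $u$ by at most one. If $n=3$, then $a_j\ge d/3>1$, so $z$ remains $0$. The required inequalities now follow from \eqref{dich} and $u\le n$.
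\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
We use induction on $d$. For $d=3$, condition \eqref{H} reads $s\le2n-3$, so (1) and (2) follow from Lemmas \ref{cubics} and \ref{simple}. The number $h^0+e$ grows by $n-1$ when $s$ drops by one. For $s=2n-3$ it is at least $(2n+2)+(n-6)$. This gives (3).

Let $d\ge4$. Projecting $D_J$ from its $z$ points of multiplicity $d-1$ gives a divisor $G[u]$ on $\PP^{n-z}$, where $G$ satisfies \eqref{H} and has multiplicities between $2$ and $d-2$. If $n-z\ge3$, the induction hypothesis and Lemma \ref{simple} show that
\begin{equation}\label{ind}
G[t]\text{ is free for }t\le n-z+1\text{ and birational for }t\le n-z.
\end{equation}

\emph{Freeness.} If $e\le0$, use Proposition \ref{small}. Otherwise $s\ge n+4$ by \eqref{H}. Given an admissible pair with $a(I)<d$, choose $J$ as in Lemma \ref{peel}. Then $D_J$ is free by \eqref{ind}, and by \eqref{mult} some $F\in\ell_J\cdot H^0(D_J)$ has $F_I(y)\ne0$.

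For the other assertions we may assume $s\ge n$. Indeed, if $s<n$ we add double points until $s=n$. The hypotheses still hold, and the result is not the divisor excluded in (3). Each new point raises $e$ by two and, by a count of monomials, lowers $h^0$ by at least two.

Now let $J$ index the $n$ largest multiplicities. If $z\ge1$, then $a_j=1$ on $J$, so $u=0$, and \eqref{K} gives
\begin{equation}\label{nz}
n=a(J)\ge3+z(d-2),\qquad\text{hence }n-z\ge4.
\end{equation}

\emph{Birationality.} If $z=0$, then $D_J$ is birational by \eqref{ind}, and so is $D$. If $z\ge1$, then $J$ can be any $n$ of the $n+z$ points with $a_i=1$. By \eqref{ind}, the field generated by the ratios of forms in $H^0(D)$ contains the ratios of linear forms vanishing at any $z$ of these points. Take $n+1$ of them as coordinate points. Since $z<n$, the field contains every $x_i/x_j$.

\emph{Dimension.} Let $\rho$ be the rank of the restriction of $H^0(D)$ to $L_J$. We claim that $\rho\ge u+2z$.

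If $z\ge1$, take $I\subset J$ with $|I|=d-1$, which is possible by \eqref{nz}. Every pair $(I,y)$ with $y\notin V_I$ is admissible, so the linear forms $F_I$ span the dual of $V_J/V_I$. By \eqref{nz}, $\rho\ge n-d+1\ge2+(z-1)(d-2)\ge2z$.

If $u\ge1$, then $z=0$, $a(J)\ge d$, and all points outside $J$ are double. A set $T$ with $a(T)<d$ thus has at most one index outside $J$, and $V_T\cap V_J=V_{T\cap J}$. So every pair admissible for the divisor $M=(d;(m_j)_{j\in J})$ on $L_J$ is admissible for $D$. By Lemma \ref{dictionary} the restricted forms generate $\tilde M$, and $\rho\ge1$. If $u\ge2$, then $a(J)>d$. The monomials in $H^0(M)$ then have every $x_i/x_j$ among their ratios, so $\tilde M$ is big. A big line bundle in dimension $n-1$ needs at least $n$ generators, so $\rho\ge n\ge u$. This proves the claim.

Since $h^0(D)=h^0(G[u])+\rho$ and $e(D)=e(G)+u$, we obtain
\[
h^0(D)\ge h^0(G)+2z,\qquad h^0(D)+e(D)\ge h^0(G)+e(G)+u+2z.
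\]
By induction this gives (2). It also gives (3), unless $G$ is the excluded divisor on $\PP^3$. In that case $z=0$ by \eqref{nz}, and $h^0(G)+e(G)\ge8-3=5$. So (3) holds if $u\ge1$, while $u=0$ means that $D=(d;(d-1)^3)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, case $e>0$}

Assume \eqref{bound} and \eqref{criterion}, and let $D$ be non-exceptional. Then \eqref{H} holds, and by Lemma \ref{dictionary} we must show that $D$ is free. By Remark \ref{cones} we may assume that all $m_i<d$ and that $1\le e\le n-1$.

Case (1): $n\ge3$. Write $D=G[t]$, where $G$ has no simple points. By Lemma \ref{simple} it suffices to check that $G$ is free and birational and that $t\le h^0(G)-n-1$.

If $d\ge3$, Proposition \ref{core} applies, and $t=e-e(G)\le n-1-e(G)$. So part (3) gives the inequality, unless $n=3$ and $G=(d;(d-1)^3)$. For this $G$ we have $t\le5$, and part (2) covers $t\le4$. The value $t=5$ is exceptional.

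If $d=2$, then $G=2H$ and $t=2n+e$. The inequality reads $e\le n(n-3)/2$. It fails only for $(n,e)=(3,1),(3,2),(4,3)$, and these divisors are exceptional.

Case (2): $n=2$. Here $e=1$ and $s\ge6$, so $d\geq3$ and at most one index has $a_i=1$. Let $(I,y)$ be admissible with $a(I)<d$. Since the points are general, there are at most two sets $T\supseteq I$ with $|T|=2$ and $y\in V_T$. Choose a set $Q$ of five indices containing these sets, the set $I$, and the index with $a_i=1$ if there is one. Let $C$ be the equation of the smooth conic through these five points.

We can arrange that $C_I(y)\neq0$. This is automatic if $|I|=2$. It follows from B\'ezout's theorem if one of the sets $T$ exists. Otherwise at most two indices of $Q$ are prescribed, and we take two choices of $Q$ with four indices in common. The two conics meet only at those four points, and transversally, so one of them works.

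The divisor $D'=D-(2H-\sum_{i\in Q}E_i)$ has $e(D')=0$ and multiplicities between $0$ and $d-2$, so it is free by Proposition \ref{small}. Its function $a'$ satisfies $a'(T)=a(T)-|T|$ for $T\subseteq Q$, and $a'(T)\ge d-2$ for $|T|\ge3$. Hence $(I,y)$ is admissible for $D'$, and we conclude by \eqref{mult}. \qed

\section{The exceptions}\label{sec:exc}

\begin{proof}[Proof of Theorem \ref{main}, exceptional divisors]
It suffices to find, for each divisor in \eqref{list}, a base point that lies on no centre. For $(2;1^8)$ the base locus is a curve, and the centres are points.

Each of the other divisors has the form $G[N-n+1]$, where $G$ maps $\PP^n$ birationally onto a variety $Y\subset\PP^N$. For $G=2H$ and $n=3,4$, this is the Veronese variety. For $G=(d;(d-1)^3)$ with $d\ge3$, the sections in suitable affine coordinates are the eight squarefree monomials in $x_1,x_2,x_3$, so $Y$ is the Segre variety $(\PP^1)^3\subset\PP^7$. In these three cases
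\[
(N-n+1,\ \deg Y)=(7,8),\quad(11,16),\quad(5,6).
\]
The simple points span a general linear space of dimension $N-n$. It meets $Y$ in $\deg Y>N-n+1$ distinct points, all lying in any prescribed dense open set. The additional ones are the required base points.
\end{proof}

The divisor $(2;1^7)$ has $e=b_0=1$ and satisfies \eqref{criterion} with $r=0$. The divisors $(d;(d-1)^3,1^5)$ with $d\ge3$ have $e=b_0=2$ and satisfy \eqref{criterion} with $r=2$. So they are counterexamples to \cite[Theorem 2.1]{DP2} with $s(d)=0$. The next example shows that $s(d)$ cannot be dropped from \eqref{bound}.

\begin{example}
Let $n\ge2$, $s\ge n+4$ and $d=s-n$. Take $n-1$ points of multiplicity $d$ and $d+1$ simple points. Then $e=1\le b_0$, and \eqref{criterion} holds with $r=n-1$. But $H^0(D)=0$, because $D$ is a cone over binary forms of degree $d$ with $d+1$ zeros. Thus $e\le0$ is the best bound that depends only on $n$ and $s$.

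There are also effective counterexamples of this kind. The divisor $(3;3,1^8)$ on $\PP^3$ has $e=b_0=2$ and satisfies \eqref{criterion} with $r=1$. It is a cone over a pencil of plane cubics, which has a ninth base point.
\end{example}

\begin{remark}
The proof also applies to most of the cones removed by this correction. Assume \eqref{H}, $m_i\le d$ and $n'=n-s(d)\ge3$, with no further bound on $e$. By Proposition \ref{core} and Lemma \ref{simple}, $\tilde D$ is globally generated whenever $h^0(D)>n'$. It is not when $h^0(D)<n'$. Indeed $D$ then has a simple point $p_i$, and after projecting as in Remark \ref{cones} the linear forms $F_{\{i\}}$ have a common zero on $\PP^{n'-1}$.
\end{remark}

\end{document}
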